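\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bt}{\mathbf t}

\title[Efficient direct products of the groups $\PSL_2(p)$]
{Direct products of the groups $\PSL_2(p)$: efficient presentations
for any number of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F05; Secondary 20D06, 20C25, 20J06}
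\keywords{Efficient presentation, deficiency, Schur multiplier,
direct power, finite simple group}

\begin{document}
\begin{abstract}
We prove that every direct product of $n$ groups $\PSL_2(p_i)$, with
$p_i\ge5$ prime, has a presentation with exactly $n$ more relators
than generators. This is the lower bound given by the Schur
multiplier. In particular $A_5^n$ and $\PSL_2(p)^n$ are efficient for
every $n$, which completes a line of work that began with Wiegold's
question on $A_5\times A_5$. The proof rests on a product construction
in which the commutation of the two factors costs no additional
relators. It uses no machine computation. The same construction gives
an absolute constant $n_0$ such that $S^n$ is efficient for all
$n\ge n_0$ and all finite simple groups $S$ with nontrivial multiplier.
\end{abstract}
\maketitle

\section{Introduction}

In any presentation of a finite group $G$, the number of relators
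exceeds the number of generators by at least the rank of the Schur
multiplier $M(G)$. The group is \emph{efficient} if some presentation
attains this bound; Swan showed that not every finite group is
efficient \cite{Swan}. Wiegold asked whether $A_5\times A_5$ and
$\SL_2(5)\times\SL_2(5)$ are efficient \cite{Wiegold}. The answers are
positive, by work of Kenne \cite{Kenne} and of Campbell, Robertson,
Kawamata, Miyamoto and Williams \cite{CRKMW}.

The efficiency of the powers $\PSL_2(p)^n$ has since been studied one
exponent at a time. The case $n=1$ is due to Sunday \cite{Sunday}.
Campbell, Robertson and Williams treated $n=2$ \cite{CRW90}. With
Miyamoto they treated $n=3$, together with some other products having
few factors \cite{CMRW}. We know of no prime $p\ge5$ for which a case
with $n\ge5$ had been settled. For an \emph{imperfect} finite group,
the efficiency of all powers reduces to that of finitely many, and all
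powers of $A_4$ are efficient \cite{CRW97}; this reduction does not
apply to simple groups. Guralnick, Kantor, Kassabov and Lubotzky have
a direct product theorem for profinite presentations, and note that
its analogue for ordinary presentations is unknown
\cite[Proposition~1.15]{GKKLp}. Bridson obtained asymptotic bounds for
the size of presentations of powers of perfect groups \cite{Bridson}.

This paper settles the problem for all $n$, and allows the primes to
vary from factor to factor.

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The least number of
generators of an abelian group $V$ is $\rk V$. The \emph{excess} of a
finite presentation is the number of relators minus the number of
generators. Recall that $M(A\times B)=M(A)\oplus M(B)$ for finite
perfect groups $A,B$, and that $M(\PSL_2(p))=\Z/2$ for primes $p\ge5$.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and let $p_1,\ldots,p_n\ge5$ be primes, not necessarily
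distinct. Then
\[
 G=\PSL_2(p_1)\times\cdots\times\PSL_2(p_n)
\]
has a presentation of excess $n$, and so is efficient. In particular
$A_5^n$ is efficient for every $n\ge1$.
\end{theorem}

The presentations have at most four generators for $n\le12$, at most
five for $n\le108$, and $O(\log n)$ in general.

Our second theorem is uniform over all simple groups.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $n_0$ such that $S^n$ is efficient
whenever $n\ge n_0$ and $S$ is a finite simple group with $M(S)\ne0$.
\end{theorem}

The main difficulty is that a commutator between two perfect direct
factors is homologically trivial. It can therefore never be a relator
in an efficient presentation of the product, although it must follow
from the relators. In Lemma~\ref{lem:assembly} we force commutation by
perturbing relators that the factors need in any case. Power relators
of $A$ are perturbed so that one element of $B$ centralizes $A$. Other
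relators of $A$ are perturbed so that $B$ acts on $A$. The action is
then trivial, and the perturbations disappear.
Proposition~\ref{prop:product} combines this with a way to absorb
surplus relators. Its inputs need not be efficient, and this tolerance
makes an induction possible.

Two further devices are standard in the literature on efficient
presentations cited above: merging commuting generators of coprime
orders, and merging two relators into one when both are thereby made
central.

Section~\ref{sec:product} contains the product construction for
arbitrary finite perfect groups. Section~\ref{sec:psl} treats products
of at most three groups $\PSL_2(p)$ directly and then proves
Theorem~\ref{thm:main}. Section~\ref{sec:uniform} proves
Theorem~\ref{thm:uniform}; only that section uses the classification
of finite simple groups.

\section{The product construction}\label{sec:product}

\subsection{Relation classes and changes of generators}

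Let $\bt=(t_1,\ldots,t_d)$ generate a finite perfect group $G$. We use
the same letters for a basis of a free group $F$, and let $N$ be the
kernel of $F\to G$. Write $r(G;\bt)$ for the least number of relators
in a presentation of $G$ on $\bt$. If $t_i^m=1$ in $G$ for all $i$,
write $s_m(G;\bt)$ for the least number of relators needed \emph{in
addition to} $t_1^m,\ldots,t_d^m$. Thus $s_m(G;\bt)\le r(G;\bt)$. A
list of relators may always be lengthened by trivial words.

Put $L=N/[N,F]$. By Hopf's formula, exponent sums give an exact
sequence
\begin{equation}\label{eq:hopf}
 0\longrightarrow M(G)\longrightarrow L\longrightarrow\Z^d
 \longrightarrow0.
\end{equation}
The classes of any set of defining relators generate $L$. A word is
\emph{null} if it lies in $[N,F]$. We shall often use the following
observation: if a homomorphism $F\to\Gamma$ sends a set of defining
relators of $G$ to central elements, then it kills every null word,
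and its restriction to $N$ factors through $L$.

\begin{lemma}\label{lem:null}
Let $G=\langle\bt\mid P,Q\rangle$, let $V$ be the quotient of $L$ by
the classes of the words in $P$, and let $\rk V\le k\le|Q|$. Then $Q$
can be replaced by a list of the same length in which the first $k$
words generate $V$ and the others are null.
\end{lemma}
\begin{proof}
The list $Q$ defines a surjection $\Z^{|Q|}\to V$. By the Smith normal
form of its kernel, there is a basis of $\Z^{|Q|}$ in which all but
the first $k$ vectors map to zero. Realize this change of basis by
Nielsen transformations of $Q$. Then multiply each of the last $|Q|-k$
words by suitable powers of words in $P$ to make its class in $L$
zero. These operations preserve the subgroup generated by $P$ and $Q$.
\end{proof}

\begin{lemma}\label{lem:change}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item If $G$ has a finite presentation with $R$ relators, then
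$r(G;\bt)\le R+d$ for every generating $d$-tuple $\bt$.
\item Let $G=A\times B$, and let $\ba$ and $\bb$ generate $A$ and $B$.
Suppose that $G=\Gamma/\langle z\rangle$, where $\Gamma$ is perfect
and $z$ is central, possibly trivial. Suppose also that $\Gamma$ has a
presentation with $R$ relators on generators lifting $(\ba,\bb)$. Then
$r(G;\bt)\le R$ for every generating tuple $\bt$ of $G$ whose
projection to $B$ is $\bb$, or whose projection to $A$ is $\ba$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is well known. Adjoin the $t_j$ with $d$ defining relations,
and eliminate the old generators by writing them as words in $\bt$.

In (ii) we may assume that $\bt$ projects to $\bb$. Choose words $v_j$
with $t_j=v_j(\ba)b_j$ in $G$, and use these expressions to replace
the generators $b_j$ of $\Gamma$ by generators $t_j$. The $t_j$
generate $\Gamma$ modulo its centre. As $\Gamma$ is perfect, they
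generate $\Gamma$. Choose words $W_i$ such that $W_1(\bt)=a_1z$ and
$W_i(\bt)=a_i$ for $i>1$ in $\Gamma$. Adjoining the relations
$a_i=W_i(\bt)$ gives a presentation of $G$. Using them to eliminate
the $a_i$ leaves $R$ relators.
\end{proof}

\subsection{Relators that force commutation}

For the rest of this section, $A$ and $B$ are finite perfect groups
with generating tuples $\ba=(a_1,\ldots,a_d)$ and
$\bb=(b_1,\ldots,b_e)$, where $e\ge2$. The associated groups $F,N,L$
carry subscripts $A$ and $B$. We fix $m\ge1$ and assume:
\begin{equation}\label{eq:standing}
\begin{gathered}
 a_1^m=\cdots=a_d^m=1\text{ in }A;\\
 b_1\text{ has order prime to }m,\text{ and its normal closure is }B.
\end{gathered}
\end{equation}
Choose $\kappa\in\Z$ with $b_1^{\kappa m-1}=1$ in $B$.

A word is \emph{positive} if it contains no inverse letters; the empty
word is allowed. Call $h_2,\ldots,h_e\in N_B$ \emph{anchors} if:
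\begin{enumerate}[label=(H\arabic*)]
\item the exponent sum of $b_j$ in $h_i$ is $\delta_{ij}$ for
$2\le i,j\le e$;
\item the group $\langle\bb\mid h_2,\ldots,h_e\rangle$ is generated by
the elements $gb_1g^{-1}$ with $g$ positive.
\end{enumerate}
Put
\[
 r^*(B;\bb)=\begin{cases}r(B;\bb),&e=2,\\
 r(B;\bb)+e-1,&e>2.\end{cases}
\]

\begin{lemma}\label{lem:anchors}
The group $B$ has a presentation on $\bb$ with $r^*(B;\bb)$ relators
which include anchors. If $e=2$, every word of $N_B$ in which $b_2$
has exponent sum one is an anchor.
\end{lemma}
\begin{proof}
Every element of the finite group $B$ is represented by a positive
word. By \eqref{eq:standing}, each $b_j$ is therefore equal in $B$ to
a product $w_j$ of words $gb_1^{\pm1}g^{-1}$ with $g$ positive. The
words $h_j=b_jw_j^{-1}$, for $j\ge2$, are anchors and can be added to
any presentation.

Let $e=2$, and let $b_2$ have exponent sum one in $h\in N_B$. Then
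$h=b_2w^{-1}$, where $w$ is a product of words
$b_2^kb_1^{\pm1}b_2^{-k}$ with $k\in\Z$. Modulo $h$ we have
$b_2=b_2^Kwb_2^{-K}$ for every $K$, and a large $K$ gives (H2).
Finally, the exponent sums of $b_2$ in any set of defining relators
of $B$ have greatest common divisor one, since $B$ is perfect. Nielsen
transformations make one of them equal to one.
\end{proof}

\begin{lemma}\label{lem:assembly}
Let $h_2,\ldots,h_e$ be anchors. Choose words $z_{ij}\in N_A$ for
$1\le i\le d$ and $2\le j\le e$, and words $x_k\in N_A$, $y_k\in N_B$
for $1\le k\le q$. Let $\Gamma$ have generators $\ba,\bb$ and
relations
\begin{equation}\label{eq:assembly}
 (a_ib_1^\kappa)^m=b_1,\qquad a_i^{b_j}=a_iz_{ij},\qquad
 h_j=1,\qquad x_ky_k=1,
\end{equation}
with indices in the stated ranges. Then $\Gamma$ maps onto
$A\times B$. In $\Gamma$, every $a_i$ commutes with each of
$b_1,\ldots,b_e$, the elements $a_i^m$, $x_k$ and $y_k$ are central,
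and
\[
 z_{ij}=1,\qquad a_i^m=b_1^{1-\kappa m}.
\]
\end{lemma}
\begin{proof}
The relations hold in $A\times B$. In $\Gamma$, the element $b_1$ is a
power of $a_ib_1^\kappa$. It commutes with $a_ib_1^\kappa$, and hence
with $a_i$. Thus $b_1$ centralizes
$H=\langle a_1,\ldots,a_d\rangle\le\Gamma$.

The second family of relations gives $H^{b_j}\subseteq H$ for
$j\ge2$. Consequently $g^{-1}Hg\subseteq H$ for every positive word
$g$ in $\bb$. Since $b_1$ centralizes $g^{-1}Hg$, the element
$gb_1g^{-1}$ centralizes $H$. By (H2), every $b_j$ centralizes $H$.

The first two families of relations now give the displayed equations.
Each of $a_i^m$, $x_k$, $y_k$ lies in both of the commuting subgroups
$\langle\ba\rangle$ and $\langle\bb\rangle$, so it is central.
\end{proof}

\subsection{Attaining the Schur bound}

Let $V_A$ be the quotient of $L_A$ by the classes of
$a_1^m,\ldots,a_d^m$. These classes have linearly independent images
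in $\Z^d$. Hence \eqref{eq:hopf} gives an exact sequence
\begin{equation}\label{eq:VA}
 0\longrightarrow M(A)\longrightarrow V_A\longrightarrow(\Z/m)^d
 \longrightarrow0.
\end{equation}

\begin{proposition}\label{prop:product}
Assume \eqref{eq:standing}, and put $\alpha=\rk M(A)$ and
$\beta=\rk M(B)$. Suppose that $m$ is prime to $|M(A)|$, that
$d\le\alpha$, and that
\begin{equation}\label{eq:conditions}
 s_m(A;\ba)\le\alpha+\beta+1,\qquad
 r^*(B;\bb)\le\alpha+\beta+e-d(e-1).
\end{equation}
Then $A\times B$ has a presentation on $(\ba,\bb)$ of excess
$\alpha+\beta$.
\end{proposition}
\begin{proof}
The outer terms of \eqref{eq:VA} have coprime orders, so
$\rk V_A=\alpha$. By \eqref{eq:conditions} and Lemma~\ref{lem:null},
there is a presentation
\begin{equation}\label{eq:presA}
 A=\langle\ba\mid a_1^m,\ldots,a_d^m,\ u_1,\ldots,u_\alpha,\
 x_1,\ldots,x_{\beta+1}\rangle
\end{equation}
in which $x_1,\ldots,x_{\beta+1}$ are null.

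Put $q=\alpha+\beta+1-d(e-1)$. By \eqref{eq:conditions} and
Lemma~\ref{lem:anchors}, there is a presentation
\begin{equation}\label{eq:presB}
 B=\langle\bb\mid h_2,\ldots,h_e,\ y_1,\ldots,y_q\rangle
\end{equation}
in which the $h_j$ are anchors. By (H1) and \eqref{eq:hopf}, the
quotient of $L_B$ by the anchors is $\Z\oplus M(B)$, of rank
$\beta+1$. Therefore $q\ge\beta+1$. By Lemma~\ref{lem:null} we may
assume that the anchors and $y_1,\ldots,y_{\beta+1}$ generate $L_B$.

Since $\alpha=d(e-1)+(q-\beta-1)$, we can rename $u_1,\ldots,u_\alpha$
as $d(e-1)$ words $z_{ij}$ and words $x_{\beta+2},\ldots,x_q$. Let
$\Gamma$ be given by \eqref{eq:assembly} for these choices. Its number
of relators is
\[
 d+d(e-1)+(e-1)+q=\alpha+\beta+d+e.
\]

By Lemma~\ref{lem:assembly}, all relators in \eqref{eq:presA} and
\eqref{eq:presB} are central in $\Gamma$. Hence the null words
$x_1,\ldots,x_{\beta+1}$ are trivial in $\Gamma$, and $N_B\to\Gamma$
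factors through $L_B$. The relations $x_ky_k=1$ give
$y_1=\cdots=y_{\beta+1}=1$. These words and the anchors generate
$L_B$, so all of $N_B$ is trivial in $\Gamma$. It follows that
$a_i^m=b_1^{1-\kappa m}=1$ and $x_k=y_k^{-1}=1$ for all $i$ and $k$.
Also $z_{ij}=1$. Thus all relators in \eqref{eq:presA} are trivial in
$\Gamma$, and $\Gamma\to A\times B$ is an isomorphism.
\end{proof}

\section{The \texorpdfstring{$\PSL_2(p)$}{PSL2(p)} family}
\label{sec:psl}

All primes in this section are at least five. A \emph{product of $n$
factors} means a group $\PSL_2(p_1)\times\cdots\times\PSL_2(p_n)$. Its
multiplier is $(\Z/2)^n$.

\subsection{Presentations of one factor}

Campbell and Robertson \cite{CR} proved that
\begin{equation}\label{eq:CR}
 \SL_2(p)\cong\bigl\langle x,y\bigm| x^2=(xy)^3,\
 (xy^4xy^{(p+1)/2})^2y^px^{2\lfloor p/3\rfloor}=1\bigr\rangle.
\end{equation}
We need three consequences. Put
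\[
 U_+=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad
 U_-=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]

\begin{lemma}\label{lem:one}
There are words $v,w,w'$, depending on $p$, such that
\begin{align}
 \PSL_2(p)&\cong\langle f,g\mid f^2,\ g^3,\ v\rangle,
 \label{eq:modular}\\
 \SL_2(p)&\cong\langle u,l\mid ulu=lul,\ w\rangle,\label{eq:braid}\\
 \PSL_2(p)&\cong\langle u,l\mid u^p,\ ulu=lul,\ w'\rangle.
 \label{eq:unipotent}
\end{align}
In \eqref{eq:braid} and \eqref{eq:unipotent}, the images of $u,l$ in
$\PSL_2(p)$ are those of $U_+,U_-$. The centre of the group
\eqref{eq:braid} is generated by $\zeta=(ul)^3=(ulu)^2$.
\end{lemma}
\begin{proof}
Let $X=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$Y=U_+^{-1}$. The matrices $XY$ and $XY^4XY^{(p+1)/2}$ have traces $1$
and $0$. Thus $X,Y$ satisfy \eqref{eq:CR} modulo $\pm I$, and they
define a surjection onto $\PSL_2(p)$ whose kernel is the centre. The
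element $x^2$ is central and $x$ is not. The only involution of
$\SL_2(p)$ is central, so $x^2\ne1$, and $x^2$ generates the centre.

Taking $f=x$ and $g=xy$ gives \eqref{eq:modular}. Taking $u=y^{-1}$
and $l=yxy$, so that $x=ulu$ and $xy=ul$, gives \eqref{eq:braid}; note
that $YXY=U_-$.

For $j=0,1$ let
$H_j=\langle u,l\mid u^p,\ ulu=lul,\ w\zeta^{pj}\rangle$. The element
$\zeta$ is central in $H_j$, with quotient $\PSL_2(p)$. In the
abelianization of $H_j$ we have $\zeta^p=u^{6p}=1$, and so $w=1$.
Hence $H_j$ is perfect, and it is $\PSL_2(p)$ or its cover
$\SL_2(p)$. In the second case the conjugate elements $u,l$ are the
unique lifts of order $p$, namely $U_+,U_-$. Since $(U_+U_-)^3=-I$,
this forces $w(U_+,U_-)=(-1)^jI$, which fails for at least one $j$.
That value of $j$ gives \eqref{eq:unipotent}.
\end{proof}

\subsection{Two types of generating tuples}

We use Hall's criterion \cite{Hall}. A tuple generates a direct
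product $S_1\times\cdots\times S_n$ of nonabelian finite simple groups
if and only if each coordinate tuple generates its factor, and no
isomorphism $S_i\to S_j$ with $i\ne j$ carries the $i$th coordinate
tuple to the $j$th.

A generating tuple of a product of factors has \emph{type U} if every
coordinate of every entry is unipotent, the identity being allowed. It
has \emph{type V} if every coordinate of its first entry has order two
or three.

\begin{lemma}\label{lem:tuples}
Let $G$ be a product of $n$ factors, and let $d\ge2$. If
$n\le4\cdot25^{d-2}$, then $G$ has a $d$-tuple of type U, and every
$d$-tuple of type U of a subproduct is the projection of one. The same
holds for type V if $n\le8\cdot25^{d-2}$.
\end{lemma}
\begin{proof}
By Hall's criterion, it suffices to find the stated numbers of
generating tuples of $\PSL_2(p)$ that are inequivalent under its
automorphism group $\PGL_2(p)$.

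Two distinct Sylow $p$-subgroups generate $\PSL_2(p)$. Hence $u$
generates this group together with any element that is not upper
triangular. The centralizer of $u$ in $\PGL_2(p)$ is
$\langle u\rangle$, and conjugation by $U_+$ preserves the trace and
the lower left entry of a matrix. The pairs $(u,l^c)$, for
$c\in\mathbb F_p^\times$, therefore give $p-1\ge4$ classes of type U.
The pairs
\[
 \left(\pm\begin{pmatrix}0&-c^{-1}\\c&\tau\end{pmatrix},\ u\right),
 \qquad\tau\in\{0,1\},\quad c\in\mathbb F_p^\times,
\]
have type V, and the invariant $\pm(\tau,c)$ separates
$3(p-1)/2\ge6$ classes. The pairs $(f,g)$ and $(g,f)$ from
\eqref{eq:modular} give two more.

No nontrivial automorphism fixes a generating pair. So for $d>2$ we
obtain inequivalent tuples by appending arbitrary unipotent entries,
with $p^2\ge25$ choices for each.
\end{proof}

For a tuple $\ba$ of type U in a product $A$, we always take $m$ to be
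the product of the distinct primes $p_i$ occurring in $A$, and write
$s(A;\ba)=s_m(A;\ba)$. Then $m$ is prime to six. If $\bb$ has type V
in a product $B$, then $b_1^6=1$, and $b_1$ normally generates $B$
because none of its coordinates is trivial. Thus \eqref{eq:standing}
holds, and $m$ is prime to $|M(A)|$.

\subsection{Two factors}

\begin{lemma}\label{lem:merge}
Let
\[
 S=\langle f,g\mid f^\lambda,g^\mu,R\rangle,\qquad
 S'=\langle f',g'\mid f'^{\lambda'},g'^{\mu'},R'\rangle
\]
be nonabelian finite simple groups, where $R\ne\emptyset$ and
$\gcd(\lambda,\lambda')=\gcd(\mu,\mu')=1$. Then $S\times S'$ has a
presentation on $t_1=ff'$ and $t_2=gg'$ with relators
$t_1^{\lambda\lambda'}$, $t_2^{\mu\mu'}$, one null word, and
$|R|+|R'|$ other words.
\end{lemma}
\begin{proof}
The two power relators define the group
$(\langle f\rangle\times\langle f'\rangle)*
(\langle g\rangle\times\langle g'\rangle)$, in which $f,f'$ are powers
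of $t_1$ and $g,g'$ are powers of $t_2$. Choose $\rho\in R$, and add
\[
 [g,f']=1,\qquad f^{g'}=f\rho,\qquad R\setminus\{\rho\},\qquad R'.
\]
These relations hold in $S\times S'$. In the group they define, $f'$
centralizes $H=\langle f,g\rangle$. Also $H^{g'}\subseteq H$, and $g'$
has finite order, so $g'$ normalizes $H$. The subgroup
$\langle f',g'\rangle$ is a quotient of $S'$ and is thus normally
generated by $f'$. Hence it centralizes $H$, and $\rho=1$. The group
is therefore $S\times S'$.

In the central extension $F/[N,F]$ of $S\times S'$, commutators of
lifts define a map $S\times S'\to L$ which is a homomorphism in each
variable. It is trivial since $S$ is perfect. So $[g,f']$ is null.
\end{proof}

Let $G$ be a product of two factors. Apply Lemma~\ref{lem:merge} to
the presentations \eqref{eq:modular}, with the two generators
interchanged in the second factor. We obtain a pair $\bt$ of type V
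and a presentation
\begin{equation}\label{eq:six}
 G=\langle t_1,t_2\mid t_1^6,\ t_2^6,\ \nu,\ \rho_1,\ \rho_2\rangle,
 \qquad\nu\text{ null}.
\end{equation}

\begin{proposition}\label{prop:two}
A product $G$ of two factors has a pair of type V with $r\le4$, and a
pair of type U with $s\le5$. In particular $G$ is efficient.
\end{proposition}
\begin{proof}
In the group
$\langle t_1,t_2\mid t_1^6=t_2^6,\ t_1^6=\nu,\ \rho_1,\ \rho_2\rangle$
the element $t_1^6$ commutes with both generators. So all five
relators of \eqref{eq:six} are central, and the null word $\nu$ is
trivial. Hence this group is $G$, which proves the first assertion.

If the two primes differ, the second assertion follows by applying
Lemma~\ref{lem:merge} to the presentations \eqref{eq:unipotent}, with
the redundant relator $l^p$ added.

Suppose that $G=S\times S$ with $S=\PSL_2(p)$. Let $\Gamma$ have
generators $u,l,x$. Put $c=ulu$ and $y=x^c$. Impose the three relators
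of \eqref{eq:unipotent} and the four relators
\[
 [x,l],\qquad[x^{-1}l,y],\qquad(lx)^p,\qquad w'(y,x),
\]
where $w'=w'(u,l)$ is the word in \eqref{eq:unipotent}. The assignment
$u\mapsto(u,u)$, $l\mapsto(l,l)$, $x\mapsto(1,l)$ defines a surjection
$\Gamma\to G$.

In $\Gamma$ we have $c^2=1$, and conjugation by $c$ interchanges $u$
with $l$ and $y$ with $x$. Put $x'=x^{-1}l$ and $y'=x'^c=y^{-1}u$. The
element $x'$ commutes with $x$ and $y$. Conjugation by $c$ shows that
$y'$ does too. Thus $\langle y,x\rangle$ and $\langle y',x'\rangle$
commute, and they generate $\Gamma$ since $u=yy'$ and $l=xx'$.

Now $c=(yxy)(y'x'y')$, so $y=x^{yxy}$, that is, $yxy=xyx$. From
$l^p=(lx)^p=1$ we get $x^p=1$, and so $y^p=1$. Hence the pair $(y,x)$
satisfies \eqref{eq:unipotent}. So does $(yy',xx')$, and therefore so
does $(y',x')$. Thus $|\Gamma|\le|S|^2$, and $\Gamma\cong G$.

The elements $t_1=u$ and $t_2=lx$ correspond to $(u,u)$ and $(l,l^2)$.
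They form a pair of type U, by the proof of Lemma~\ref{lem:tuples}.
Substitute $l=t_2x^{-1}$, and then eliminate $x$ by writing it as a
word in $t_1,t_2$. The result has seven relators, two of which are
$t_1^p$ and $t_2^p$.
\end{proof}

\subsection{Three factors}

\begin{proposition}\label{prop:three}
A product $G$ of three factors has a presentation with four generators
and seven relators. It has a pair of type U with $r\le6$, and a pair
of type V with $r\le6$.
\end{proposition}
\begin{proof}
Write $G=A\times B$. Here $A$ has the presentation \eqref{eq:six},
with its generators renamed $\ba=(a_1,a_2)$, and $B=\PSL_2(p)$ is
generated by $\bb=(u,l)$. Then \eqref{eq:standing} holds with $m=6$.
By Lemma~\ref{lem:anchors}, the word $h_2=lul(ulu)^{-1}$ is an anchor.
Apply Lemma~\ref{lem:assembly} with
\[
 z_{12}=\rho_1,\qquad z_{22}=\rho_2,\qquad q=1,\qquad
 x_1=\nu,\qquad y_1=w,
\]
where $w$ is as in \eqref{eq:braid}. The resulting group $\Gamma$ has
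four generators and six relators.

All relators of \eqref{eq:six} are central in $\Gamma$. Hence $\nu=1$,
and so $w=1$. Thus $\langle u,l\rangle\le\Gamma$ is a quotient of
$\SL_2(p)$, and $\zeta$ is central in $\Gamma$. Modulo $\zeta$ we have
$a_i^6=u^{1-6\kappa}=1$, so $\Gamma/\langle\zeta\rangle=G$. The
element $\zeta$ lies in the perfect subgroup $\langle u,l\rangle$, so
$\Gamma$ is perfect.

Adding the relator $\zeta$ proves the first assertion. By
Lemma~\ref{lem:tuples}, the pair $\bb$ extends to a pair of type U in
$G$, and $\ba$ extends to a pair of type V. Lemma~\ref{lem:change}(ii)
gives $r\le6$ for both.
\end{proof}

\subsection{Induction and proof of the efficiency theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases $n=1,2,3$ are \eqref{eq:modular} and
Propositions~\ref{prop:two} and~\ref{prop:three}. For $n\ge4$ we write
$G=A\times B$, where $A$ has $\alpha$ factors and $B$ has
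$\beta=n-\alpha$ factors. We apply Proposition~\ref{prop:product} to a
$d$-tuple $\ba$ of type U in $A$ and an $e$-tuple $\bb$ of type V in
$B$. It gives an efficient presentation on $(\ba,\bb)$, provided that
\begin{equation}\label{eq:check}
 d\le\alpha,\qquad s(A;\ba)\le n+1,\qquad
 r^*(B;\bb)\le n+e-d(e-1).
\end{equation}

\smallskip
\emph{The range $4\le n\le12$.} Take $d=e=2$, so that the last
condition reads $r(B;\bb)\le n$. The resulting presentation has four
generators and $n+4$ relators. Once it has been constructed,
Lemmas~\ref{lem:tuples} and~\ref{lem:change}(ii) give two further
facts:
\begin{enumerate}[label=(\alph*)]
\item if $n=4$, then $G$ has a pair of type U with $s\le r\le8$;
\item if $4\le n\le8$, then $G$ has a pair of type V with $r\le n+4$.
\end{enumerate}
We proceed in increasing order of $n$, with the following choices.
\[
\begin{array}{c|c|c|c|l}
 n&(\alpha,\beta)&s(A;\ba)\le&r(B;\bb)\le&\text{bounds from}\\ \hline
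 4&(2,2)&5&4&\text{Proposition~\ref{prop:two}}\\
 5&(3,2)&6&4&\text{Propositions~\ref{prop:three} and~\ref{prop:two}}\\
 6&(3,3)&6&6&\text{Proposition~\ref{prop:three}}\\
 7&(4,3)&8&6&\text{(a) and Proposition~\ref{prop:three}}\\
 8,\ldots,12&(4,n-4)&8&n&\text{(a) and (b)}
\end{array}
\]
Each row satisfies \eqref{eq:check}.

\smallskip
\emph{The range $13\le n\le108$.} We show by induction that five
generators suffice. Take $(\alpha,\beta)=(n-8,8)$, $d=3$ and $e=2$.
Since $5\le\alpha\le100$, Lemma~\ref{lem:tuples} provides a triple
$\ba$ of type U. By induction $A$ has a presentation with at most
$\alpha+5$ relators. Lemma~\ref{lem:change}(i) gives
$s(A;\ba)\le\alpha+8=n$. By (b), there is a pair $\bb$ of type V with
$r(B;\bb)\le12\le n-1$. Thus \eqref{eq:check} holds.

\smallskip
\emph{The range $n\ge109$.} For any $n$, let $k(n)$ be the least
integer $k\ge3$ with $n\le8\cdot25^{k-2}$. We show by induction that
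$2k(n)$ generators suffice; this is already known for $n\le108$. Let
$n\ge109$, put $k=k(n)$, and take
\[
 \alpha=\lceil n/2\rceil,\qquad\beta=\lfloor n/2\rfloor,\qquad d=e=k.
\]
As $\beta\le\alpha\le4\cdot25^{k-2}$, the tuples $\ba$ and $\bb$
exist. If $k=3$, then $\beta\ge54$. If $k\ge4$, then
$\beta\ge4\cdot25^{k-3}$. In either case $\alpha\ge\beta\ge k^2+2k$.
Induction and Lemma~\ref{lem:change}(i) give
\[
 s(A;\ba)\le\alpha+3k\le n,\qquad
 r^*(B;\bb)\le\beta+4k-1\le n+k-k(k-1).
\]
Again \eqref{eq:check} holds.
\end{proof}

\section{A uniform exponent for simple groups}\label{sec:uniform}

\subsection{Bounded presentations and bounded generation}

\begin{lemma}\label{lem:bounded}
There are absolute constants $C$ and $c$ such that every finite simple
group $S$ with $M(S)\ne0$ has a presentation with at most $C$
relators, and is generated by $c$ elements of order prime to $|M(S)|$.
\end{lemma}
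\begin{proof}
We use the classification and the list of multipliers in \cite{Atlas}.
The alternating groups, and the simple groups of Lie type other than
${}^2G_2(q)$, have presentations with two generators and at most $80$
relators \cite[Theorem~A]{GKKL}. The groups ${}^2G_2(q)$ have trivial
multiplier. Only finitely many groups remain, so $C$ exists.

For $k\ge8$, the group $A_k$ has multiplier of order two and is
generated by a $3$-cycle and one cycle of odd length. With finitely
many exceptions, a simple group of Lie type in characteristic $p$ has
multiplier of order prime to $p$. It is a product of $25$ Sylow
$p$-subgroups \cite{LP}. Writing each of two generators as such a
product shows that $50$ elements of $p$-power order generate it. For
each of the finitely many remaining groups, $|M(S)|$ has no prime
divisor other than two and three. Some other prime divides $|S|$, and
the elements of that order generate $S$.
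\end{proof}

\subsection{Proof of the uniform theorem}

We first need a rough estimate. It comes from repeated halving, as in
Bridson's bounds for direct powers \cite{Bridson}.

\begin{lemma}\label{lem:rough}
Let $A,B$ be finite perfect groups, and put $\alpha=\rk M(A)$ and
$\beta=\rk M(B)$. Suppose that they have presentations on $d$
generators each, of excess $\alpha+w$ and $\beta+w$. Then on any
generating tuple, $A\times B$ has a presentation of excess at most
$\alpha+\beta+w+d^2+2d$.
\end{lemma}
\begin{proof}
By \eqref{eq:hopf} and Lemma~\ref{lem:null}, we may assume that the
two presentations contain null relators $x_1,\ldots,x_w$ and
$y_1,\ldots,y_w$. On all $2d$ generators, impose the other
$\alpha+\beta+2d$ relators, the $d^2$ commutators between the two
generating sets, and the words $x_iy_i$. The elements $x_i,y_i$ become
central. So all the original relators are central, and the null words
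$x_i,y_i$ are trivial. This presents $A\times B$ with
$\alpha+\beta+w+d^2+2d$ relators. Now apply Lemma~\ref{lem:change}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put $\gamma=\rk M(S)\ge1$, so that $\rk M(S^k)=\gamma k$. Let $m$ be
the largest divisor of $|S|$ prime to $|M(S)|$. For $n\ge2$ put
\[
 d=c+1+\lceil\log_2n\rceil,\qquad w=C+d(d^2+2d).
\]

Take the $c$ generators from Lemma~\ref{lem:bounded}, and let $g\ne1$
be one of them. Append $\lceil\log_2n\rceil$ entries chosen from
$\{1,g\}$ in all possible ways. The resulting tuples are inequivalent
under automorphisms of $S$. By Hall's criterion, every $S^k$ with
$k\le n$ is generated by $d-1$ elements of order dividing $m$.

By Lemma~\ref{lem:change}(i), the group $S$ has a presentation of
excess at most $C$ on any generating $d$-tuple. Induction on $j$,
using Lemma~\ref{lem:rough}, shows that for $1\le k\le\min(n,2^j)$ the
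group $S^k$ has a presentation of excess at most
$\gamma k+C+j(d^2+2d)$ on any generating $d$-tuple. Since $n\le2^d$,
we obtain
\begin{equation}\label{eq:rough}
 r(S^k;\bt)\le\gamma k+d+w\qquad(1\le k\le n)
\end{equation}
for every generating $d$-tuple $\bt$.

Let $A=S^{\lceil n/2\rceil}$ and $B=S^{\lfloor n/2\rfloor}$. Choose a
generating $d$-tuple $\ba$ of $A$ with $a_i^m=1$ for all $i$. Let
$\ell$ be a prime dividing $|M(S)|$; it also divides $|S|$. Choose a
generating $d$-tuple $\bb$ of $B$ such that every coordinate of $b_1$
has order $\ell$. Then \eqref{eq:standing} holds.

The ranks $\alpha,\beta$ of $M(A),M(B)$ are at least
$\lfloor n/2\rfloor$. By \eqref{eq:rough},
\[
 s_m(A;\ba)\le\alpha+d+w,\qquad r^*(B;\bb)\le\beta+2d+w-1.
\]
Hence all hypotheses of Proposition~\ref{prop:product} hold, with
$e=d$, as soon as $\lfloor n/2\rfloor\ge w+d^2$. The right side is
$O((\log n)^3)$ and does not depend on $S$. So the inequality holds
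for all $n$ beyond an absolute constant $n_0$. For these $n$, the
group $S^n$ has a presentation of excess $\gamma n=\rk M(S^n)$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:product} uses the multiplier of $A$ to supply
the relators $z_{ij}$. It therefore gives nothing for powers of a
perfect group with trivial multiplier. In particular, we do not decide
whether $\SL_2(5)^n$ has deficiency zero for every $n$.
\end{remark}

\end{document}
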